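# Exact site percolation threshold of planar Φ³ random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the site percolation threshold of planar $\Phi^3$ random graphs, for which a Monte-Carlo study gave $p_c=0.7360(5)$. For graphs without tadpoles or self-energy insertions, we obtain the whole site–bond critical curve as an explicit integral. It gives $p_c\simeq0.7725$, and we prove $0.771<p_c<0.773$. If only loops and double links are forbidden, the threshold is an explicit algebraic number, $p_c\simeq0.7799$. In both ensembles the earlier estimate is too low.

## I. Introduction

Few percolation thresholds are known exactly on regular lattices. On random planar lattices, averaging over the lattice often makes the problem solvable. Kazakov [1] treated bond percolation with a matrix model, and Zinn-Justin [2] solved the dilute Potts model by related means. Angel [3] proved that the site threshold of random triangulations is $1/2$ by revealing them one face at a time, a method called peeling. Many other thresholds and exponents followed [4–9]. In particular, Angel and Curien [4] solved face percolation on half-plane triangulations, which is site percolation on the dual trivalent graphs. They found $(5-\sqrt3)/4$ for general triangulations and $4/5$ for loopless ones.

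Peeling relies on a Markov property: the unexplored part of the lattice depends on the explored part only through its perimeter. This fails when multiple edges are forbidden, because two vertices that have been joined once may not be joined again. Kownacki [10] simulated such restricted $\Phi^3$ graphs and estimated $p_c=0.7360(5)$. To our knowledge, no exact value has been given for them.

In this paper we compute the threshold exactly. We use the exploration of [4] on loopless triangulations, and cancel the effect of multiple edges by an identity with a negative coefficient. The resulting recursion is no longer that of a Markov chain, so we analyse it through generating functions. The closed form then follows from a boundary value problem, in the spirit of the kernel method for quarter-plane walks [11].

## II. The model

### A. Random Φ³ planar graphs

For $n\ge1$, let $\mathcal G_n$ be the set of rooted 3-connected trivalent planar maps with $N=2n+2$ vertices. These are the graphs without tadpoles or self-energy insertions. Their duals are the triangulations without loops or multiple edges. Let $\mathcal G_0$ consist of the triple link. Uniform rooted maps correspond to the usual weighting by inverse symmetry factors.

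Tutte [12] showed that $T_n=|\mathcal G_n|\sim c\,n^{-5/2}(256/27)^n$ and
$$T(x)=\sum_n T_nx^n=\frac{1-2\eta}{(1-\eta)^3},\qquad x=\eta(1-\eta)^3 .$$
With $\omega_n=\frac{27}{32}\left(\frac{27}{256}\right)^n$, taking $\eta\to1/4$ gives
$$\sum_nT_n\omega_n=1,\qquad \sum_n nT_n\omega_n=\tfrac12. \tag{1}$$
As $n\to\infty$, a uniform element of $\mathcal G_n$ converges locally to an infinite graph $G_\infty$, the dual of the type III uniform infinite planar triangulation [13].

The definition in [10] can also be read as excluding only loops and double links. We call these graphs *simple* and treat them in Sec. III.B.4.

### B. Site percolation

#### 1. Definition

Each site is open with probability $p=1-q$ and each link with probability $s$, independently, where $0<p,s\le1$. Site percolation is the case $s=1$.

#### 2. Percolation threshold

The threshold is the value of $p$ above which the local limit contains an infinite open cluster. Below it, local convergence implies that the largest cluster of the finite graph has $o(N)$ sites in probability.

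#### 3. A connection probability

Say that $G\in\mathcal G_n$ *conducts* if both ends of its root link are open and are joined by an open path avoiding that link. Put
$$\theta(p,s)=\sum_{n\ge0}\omega_n\sum_{G\in\mathcal G_n}\mathbb P(G\text{ conducts}),$$
$$\varepsilon=1-\frac{8}{9s}-\frac\theta9,\qquad \Delta=\frac{5p-4}{3}+\varepsilon. \tag{2}$$
Such a graph has $2n+2$ sites and $3n+2$ non-root links. By (1) and Russo's formula, $0\le\partial_p\theta\le3$ and $0\le\partial_s\theta\le7/2$. Hence $\Delta$ is continuous and strictly increasing in both $p$ and $s$.

## III. The exact solution

### A. The method

#### 1. Loopless triangulations

We use the following facts from [3,13]. Consider loopless triangulations of an $\ell$-gon, $\ell\ge2$, with multiple edges allowed. A single edge counts as a triangulation of the 2-gon. With weight $t=2/27$ per inner vertex, their total weight is
$$Z_\ell=\frac{(2\ell-4)!}{(\ell-2)!\,\ell!}\left(\frac94\right)^{\ell-1},\qquad Z_2=\frac98 .$$
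The normalised weights define the Boltzmann law.

The number of triangulations with $n$ inner vertices is asymptotic to $C_\ell t^{-n}n^{-5/2}$, where $C_\ell\sim c\sqrt\ell\,9^\ell$. We set $C_1=0$. As $n\to\infty$ they converge to a one-ended triangulation $\mathcal T_\ell$.

A given finite piece along the boundary, with $j$ new vertices and one hole of perimeter $\ell'$, occurs in $\mathcal T_\ell$ with probability $t^jC_{\ell'}/C_\ell$. The hole is then filled by a copy of $\mathcal T_{\ell'}$. In particular, the triangle on a boundary edge has a new vertex with probability $tC_{\ell+1}/C_\ell$. It cuts off $k$ boundary edges on a given side with probability $Z_{k+1}C_{\ell-k}/C_\ell$.

Put $x_c=1/9$, $u=\sqrt{1-9x}$, $Z(x)=\sum_{k\ge1}Z_{k+1}x^k$ and $m(x)=t/x+Z(x)$. Summing the series gives
$$m=\frac56+\frac g3,\qquad g=\frac{u^2}{1-u},\qquad x^2-x\left(m-m^2+\tfrac1{12}\right)+t(1-m)=0. \tag{3}$$

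#### 2. Removal of multiple edges

A *lens* is a finite region of the polygon bounded by two edges with the same endpoints. Each face lies in finitely many lenses, and two lenses that overlap or share an edge lie in a common lens. Collapsing every maximal lens to one edge gives the *reduced* triangulation. Its faces are the sites and its edges are the links on which we percolate.

By the relation between types II and III in [13], with positive probability the reduction of $\mathcal T_2$ is dual to $G_\infty$ cut at its root link. More precisely, this is its conditional law given that the 3-connected core at the root is infinite. An almost sure statement on the existence of an infinite cluster therefore passes from $\mathcal T_2$ to $G_\infty$.

A *bead* is a nontrivial triangulation of the 2-gon with no inner edge parallel to the boundary. Collapsing its proper lenses gives the dual of some $G\in\mathcal G_n$, cut at the root link. The beads that give a prescribed $G$ have weight
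$$t^{n+1}Z_2^{3n+2}=\omega_n/9 .$$
So beads have total weight $1/9$, and conducting beads have weight $\theta/9$.

#### 3. One peeling step

Along the boundary, place $b$ closed edges followed on their right by $a$ *active* edges. The links of active edges have the ordinary random states. We consider three probabilities.

- $f(a,b)$: in $\mathcal T_{a+b}$, an open path leads from an active edge to infinity.
- $v(a,b)$: in a Boltzmann $(a+b+1)$-gon, an open path leads from an active edge to one extra *target* edge, placed just to the right of the active ones.
- $d(a,b)$: in $\mathcal T_{a+b}$, every path from an active edge to infinity meets the dual cluster of $\Sigma$.

A path includes the links at its ends. The set $\Sigma$ consists of the vertices of the closed edges, or of the left end of the active segment if $b=0$. Its *dual cluster* consists of the closed sites and links joined to $\Sigma$ by chains of closed sites and links, in which consecutive members share a vertex. For $a=0$ we have $f=v=0$ and $d=1$. Define
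$$U=C_{a+b}\,f,\qquad W=C_{a+b}\,d,\qquad V=Z_{a+b+1}\,v .$$

Let $e$ be the leftmost active edge. For $F\in\{U,W,V\}$, let $\mathcal PF(a,b)$ be the weight of the same event in a modified experiment. In it, $e$ is open, the triangle on $e$ counts as a site even if it lies in a lens, and the remaining polygons are reduced after this triangle is removed.

**Lemma 1.** *For $a\ge1$,*
$$(1-\varepsilon)F(a,b)+\varepsilon F(a-1,b+1)=\mathcal PF(a,b), \tag{4}$$
*except that for $V(1,0)$ the right side has an extra term $1$.*

*Proof.* Write $F=F(a,b)$ and $F^-=F(a-1,b+1)$. Let $F^\circ$ be the weight given that the link of $e$ is open, so that $F=sF^\circ+(1-s)F^-$.

If $e$ bounds no lens, the modified experiment is the true one with $e$ open. Otherwise the triangulation is a bead followed by an arbitrary triangulation $\mathcal T'$ of the same polygon. These configurations contribute $F^\circ/9$ to $F^\circ$.

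In the modified experiment, the interior of the bead takes part in the percolation, and the first link of $\mathcal T'$ is random. If the bead conducts, this link acts as an active edge. If not, planar duality gives a closed chain in the bead joining the two ends of $e$, and the link acts as a closed edge. Thus
$$\mathcal PF=\tfrac89F^\circ+\tfrac\theta9F+\tfrac{1-\theta}9F^- .$$
Eliminating $F^\circ$ gives (4).

A finite 2-gon reduces to a single link. So $V(1,0)=9s/8$ and $\mathcal PV(1,0)=\theta V(1,0)/9$, which gives the exception. ∎

For $s=1$ we have $\varepsilon>0$, so solving (4) for $F(a,b)$ produces the negative coefficient mentioned in the introduction.

#### 4. Generating functions

Put
$$F_b(x)=\sum_{a\ge1}F(a,b)x^{a-1},\qquad \hat F(x,y)=\sum_{b\ge0}F_b(x)y^b .$$
These series converge for $|x|,|y|<x_c$, and $\hat V$ converges on the closed bidisc. Define also
$$\hat F^-=\frac xy(\hat F-F_0),\qquad D=\frac{Z(x)-Z(y)}{x-y},\qquad \delta=\frac{m(x)-m(y)}{y-x}=\frac t{xy}-D .$$
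By (3), $\delta>0$ for $x,y\in(0,x_c]$.

The table lists the outcomes of one step. It gives the new state when the triangle is open or closed, and the contribution to the generating function of $\mathcal PU$.

| Triangle | Open | Closed | Contribution |
|---|---|---|---|
| has a new vertex | $(a+1,b)$ | $(a-1,b+2)$ | $\frac{tp}x(\hat U-\hat U(0,y))+\frac{tqx}{y^2}(\hat U-U_0-yU_1)$ |
| cuts off $k$ closed edges on the left | $(a,b-k)$ | $(a-1,b-k+1)$ | $Z(y)(p\hat U+q\hat U^-)$ |
| cuts off $k$ active edges on the right | $(a-k,b)$ | $(a-k-1,b+1)$ | $Z(x)(p\hat U+q\hat U^-)$ |
| cuts to the left past all closed edges, leaving $i$ active ones | $(i+1,0)$ | $(i,1)$ | $xD\,(pU_0+qxU_1)$ |
| cuts to the right past all active edges, leaving $j$ closed ones | $(1,j)$ | $(0,j+1)$ | $pyD\,\hat U(0,y)$ |

Set
$$\Lambda=\varepsilon-qm(y)-qZ(x),\qquad K=1-\varepsilon-pm(x)-pZ(y)+\frac xy\Lambda,$$
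$$c_0=\frac xy\Lambda+pxD,\qquad c_1=-qx^2\delta .$$
Summing (4) gives
$$K\hat U+py\delta\,\hat U(0,y)=c_0U_0+c_1U_1+\text{const}. \tag{5}$$
The constant arises because the state $(1,0)$ does not exist.

For $V$ we follow the piece containing the target. The last two rows then cannot occur, and
$$K\hat V=1-\frac{tp}x\hat V(0,y)+\frac xy\left(\Lambda V_0-tqV_1\right). \tag{6}$$

For $W$ the table changes in two ways. First, states with $a=0$ contribute, but these terms stay bounded as $x\uparrow x_c$ at fixed $y\in(0,x_c)$. Second, the open case of row 4 gives only an upper bound. In that case the dual cluster can enter the infinite piece only through the third vertex of the triangle, which it must first reach inside the finite piece. When that piece is a 2-gon it is a single link, so this has probability $1-s$. Hence, as $x\uparrow x_c$ at fixed $y$,
$$K\hat W\le(c_0-psZ_2x)W_0+c_1W_1+O(1). \tag{7}$$

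We need two identities for $K$. Direct substitution gives
$$K-\left(1-\frac yx\right)\left(c_0+\frac{c_1}x\right)=1-\frac tx-2Z(x), \tag{8}$$
and the right side vanishes at $x=x_c$.

Next, with $M=m(x)+m(y)$, we have $yK=y(1-\varepsilon-pM)+x(\varepsilon-qM)+t$. Multiply by $m(x)-m(y)$ and use (3) to eliminate $tm(x)$ and $tm(y)$. This gives
$$9y\delta K=3\Delta\,\big(g(y)-g(x)\big)-A_p(x)-A_q(y), \tag{9}$$
where
$$A_p=g+pg^2-u^2=\frac{u^3(1-qu)}{(1-u)^2},$$
and $A_q$ is obtained by exchanging $p$ and $q$.

### B. The results

#### 1. Percolation criterion

**Theorem 1.** *Almost surely, $G_\infty$ has no infinite open cluster if $\Delta<0$, and has one if $\Delta>0$.*

*Proof.* Explore $\mathcal T_2$ by always peeling the oldest boundary edge, revealing finite pieces as they are cut off. Every face is eventually explored. Let $\ell_n$ be the perimeter after $n$ steps. We first show that
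$$\sum_n\mathbb P(\ell_n=\ell)\le \text{const}\cdot C_\ell x_c^\ell. \tag{10}$$

Consider the walk started at 2 with steps $+1$ and $-k$, of probabilities $2/3$ and $2Z_{k+1}x_c^k$. Then $\mathbb P(\ell_n=\ell)$ is $C_\ell x_c^\ell/(C_2x_c^2)$ times the probability that this walk stays $\ge2$ and is at $\ell$ at time $n$. By time reversal, the latter equals the probability that it is at $\ell$ and at its running maximum at time $n$. After each such visit, the maximum rises with probability $2/3$. The expected number of such visits is therefore at most $3/2$, which proves (10).

*Case $\Delta<0$.* Since $g\sim u^2$ and $A_p=O(u^3)$, (9) gives some $x<x_c$ with $K(x,x_c)>0$. Let $y\uparrow x_c$ in (5). Both terms on the left are nonnegative and the right side is bounded. So $\hat U(0,y)$ is bounded, that is,
$$\sum_\ell C_\ell x_c^\ell f(1,\ell-1)<\infty. \tag{11}$$

Suppose there is an infinite self-avoiding open path. Infinitely many of its sites are explored strictly before all its later sites. At the start of such a step, the lenses crossed later by the path are unexplored too, since they can be entered only from unexplored sites of the path. The site in question must be the peeled triangle. Otherwise it would lie in the finite piece, which the path could not leave.

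So, infinitely often, one of the at most two newly exposed edges is joined to infinity. The open sites and links used are also sites and links of the reduced unexplored polygon. At step $n$ this has probability at most $2\,\mathbb Ef(1,\ell_n-1)$, which is summable by (10) and (11). By Borel–Cantelli, almost surely there is no infinite open path.

*Case $\Delta>0$.* Now (9) gives some $y<x_c$ with $K(x_c,y)>0$. Enlarging $\Sigma$ and removing active edges can only help the event defining $d$, so $d(a,b)\ge d(a+b,0)$. Thus, for each $b$,
$$W_b(x)\ge x^{-b}W_0(x)-O(1).$$
Suppose $W_0(x)\to\infty$ as $x\uparrow x_c$. Divide (7) by $W_0$ and use $K>0$ and $c_1\le0$. At $x=x_c$ we obtain
$$\frac{K}{1-y/x_c}\le c_0+\frac{c_1}{x_c}-\frac{ps}8 ,$$
which contradicts (8). Hence
$$\sum_\ell C_\ell x_c^\ell\, d(\ell,0)<\infty. \tag{12}$$

Suppose all open clusters are finite, and fix $n_0$. Take a finite connected set containing the outer face and every site that touches a vertex explored by step $n_0$. Add all sites reachable from it by open paths, and fill in the finite holes. The boundary of the resulting set is a cycle, each link of which is closed or has a closed site just outside it.

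These closed sites and links form a dual-connected set $\Gamma$. It separates the outer face from infinity and has no vertex explored by step $n_0$.

Let $n>n_0$ be the first step that explores a vertex of $\Gamma$. That vertex is the new vertex of the peeled triangle. Otherwise $\Gamma$, being connected, would lie entirely inside a finite piece and could not separate the outer face from infinity.

All other vertices of $\Gamma$ are still unexplored. So $\Gamma$ lies in the reduced unexplored polygon, belongs to the dual cluster of the new vertex, and blocks every path from the boundary to infinity. At step $n$ this has probability at most $\mathbb E\,d(\ell_n,0)$, which is summable by (10) and (12). Since $n_0$ was arbitrary, Borel–Cantelli shows that an infinite cluster exists almost surely. ∎

#### 2. Critical curve

With $\tau=q/p$, put
$$P(w)=3-2(1-\tau)w-2\tau w^2+2\tau(1-\tau)w^3+3\tau^2w^4,$$
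$$S(p)=\frac1{3\pi p^7}\int_0^1\sqrt{\frac{3+(1-\tau)w+\tau w^2}{(1-w)(1+\tau w)}}\;\frac{w^4(1+w)^2P(w)}{(1+\tau w)^2(1+\tau w^2)^6}\,dw. \tag{13}$$

**Theorem 2.** *If $\Delta(p,s)=0$, then $s=S(p)$.*

*Proof.* We extract $V(1,0)=9s/8$ from (6). By continuity we may assume $p<1$. Since $\varepsilon\le1/9$, the hypothesis gives $p\ge11/15>1/\sqrt2$.

Put $\kappa=p-\frac12$ and $\zeta=\frac1u-\frac12$, and define
$$\phi(\zeta)=\frac{\zeta+\kappa}{(\zeta^2-1/4)^2}.$$
Then
$$g=\frac1{\zeta^2-1/4},\qquad A_p(x)=\phi(\zeta(x)),\qquad A_q(y)=-\phi(-\zeta(y)).$$
The disc $|x|<x_c$ is the region where $\operatorname{Re}\zeta>0$ and $\operatorname{Re}(\zeta+\frac12)^2>\frac12$. There $g$ is injective, so $\delta\ne0$. By (9), $K(x,y)=0$ whenever $A_p(x)$ and $-A_q(y)$ have a common value $\alpha$.

*Step 1: one root in $x$.* For $\operatorname{Re}\zeta>\frac12$,
$$\arg\phi=\arg(\zeta+\kappa)-2\arg(\zeta-\tfrac12)-2\arg(\zeta+\tfrac12).$$
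This has the sign opposite to $\operatorname{Im}\zeta$, and modulus at least $3|\arg(\zeta+\frac12)|$. On the line $\operatorname{Re}\zeta=\frac12$, away from $\zeta=\frac12$, its modulus exceeds $\pi$, because $\arctan(h/p)<2\arctan h$ for $h>0$.

So $\phi$ maps $\{\operatorname{Re}\zeta>\frac12,\ |\arg\phi|<\pi\}$ properly onto $\mathbb C\setminus(-\infty,0]$. Positive values are taken only on the real axis, where $\phi'<0$. The map is therefore a conformal bijection.

Its inverse defines a bounded analytic function $x(\alpha)$. For $|\arg\alpha|<7\pi/12$ we get $|\arg(\zeta+\frac12)|<35^\circ$. Since $\tan^2 35^\circ<\frac12$, this implies $|x(\alpha)|<x_c$. Thus
$$\Phi(\alpha)=x(\alpha)^2\,V_0(x(\alpha))$$
is analytic and bounded in that sector.

*Step 2: two roots in $y$.* Put $Y=9y$ and $(1-Y)^{3/2}=1-\frac32Y+\sum_{k\ge1}\gamma_kY^{k+1}$. All $\gamma_k$ are positive, and $\gamma_1=\frac38$. Then
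$$g=\frac2Y-\frac52+\sum_{k\ge1}\gamma_kY^k,\qquad g^2=\frac4{Y^2}-\frac{10}Y+\frac{31}4-\frac{13}8Y-\sum_{k\ge2}\frac{5\gamma_k}{k+2}Y^k .$$
On $|Y|=1$, the real part of $A_q=g+qg^2+Y-1$ is a cosine series. Its first harmonic has coefficient $(27-93q)/8$, which is positive since $q\le4/15$. The higher coefficients are positive too. So $\operatorname{Re}A_q\le A_q(x_c)=0$ on the circle.

Now $A_q$ has a double pole at $0$. For $\operatorname{Re}\alpha<0$, the argument principle therefore gives exactly two roots $y_1,y_2$ of $A_q(y)=-\alpha$ in the disc, counted with multiplicity.

*Step 3: continuation.* Let $H(y)=tpy\hat V(0,y)$. For $\pi/2<|\arg\alpha|<7\pi/12$, evaluate (6) at $(x(\alpha),y_j)$. It shows that $H(y_j)+qm(y_j)\Phi-xy_j$ does not depend on $j$. Hence
$$q\Phi=x(\alpha)R-Q,\qquad R=\frac{y_1-y_2}{m(y_1)-m(y_2)},\qquad Q=\frac{H(y_1)-H(y_2)}{m(y_1)-m(y_2)}. \tag{14}$$
The functions $R$ and $Q$ are symmetric in the two roots, and so are analytic throughout $\operatorname{Re}\alpha<0$. Thus (14) continues $\Phi$ to $\mathbb C\setminus(-\infty,0]$.

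As $\alpha\to0$, one root tends to $x_c$. The other tends to the point $\zeta=\kappa$, which is inside the disc because $p>1/\sqrt2$. So $\Phi$ stays bounded. As $\alpha\to\infty$, the two values $g(y_j)$ behave as $\pm\sqrt{-\alpha/q}$, so $\Phi\to0$.

*Step 4: the jump.* For $\alpha<0$, let $g_\pm$ and $x_\pm$ be the limits of $g(x(\alpha))$ and $x(\alpha)$ from above and below. The $g_\pm$ are complex conjugates with $\operatorname{Im}g_+>0$. Put $\sigma=g_++g_-$.

Eliminating $\zeta$ from $\phi(\zeta)=\alpha$ shows that $g_+,g_-,g(y_1),g(y_2)$ are the roots of
$$pq\,g^4+g^3+2\kappa\alpha g^2-\alpha^2=0. \tag{15}$$
Their sum is $-1/(pq)$. The relations $A_q(y_1)=A_q(y_2)$ and $A_p(x_+)=A_p(x_-)$ then give
$$R=-\frac{1+q\,(g(y_1)+g(y_2))}3=\frac{q(1+p\sigma)}{3p},\qquad x_+-x_-=-\frac{(g_+-g_-)(1+p\sigma)}9 .$$
Since $Q$ has no jump,
$$\Phi_+-\Phi_-=-\frac{2i}{27p}\,(1+p\sigma)^2\operatorname{Im}g_+ .$$

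As $\alpha\to+\infty$ we have $x\sim2/(9g)$ and $\alpha\sim pg^2$. Hence $\alpha\Phi\to4pV(1,0)/81=ps/18$. Cauchy's formula on the slit plane now yields
$$s=\frac2{3\pi p^2}\int_{-\infty}^0(1+p\sigma)^2\operatorname{Im}g_+\,d\alpha. \tag{16}$$

*Step 5: parametrisation.* Define $w>0$ by $\Pi:=|g_+|^2=-\alpha w/p$. The left side of (15) factors as
$$(g^2-\sigma g+\Pi)\left(pq\,g^2+(1+pq\sigma)g-\alpha^2/\Pi\right).$$
Matching the coefficients of $g$ and $g^2$ gives
$$\sigma=-\frac{w^2}{p^2(1+\tau w^2)},\qquad \alpha=-\frac{w^3}{p^3(1-w)(1+\tau w)(1+\tau w^2)^2}.$$
So $w$ is a continuous injective function of $\alpha<0$, with range $(0,1)$. Using $(\operatorname{Im}g_+)^2=\Pi-\sigma^2/4$, we find
$$1+p\sigma=\frac{1-w^2}{1+\tau w^2},\qquad \operatorname{Im}g_+=\frac{w^2}{2p^2(1+\tau w^2)}\sqrt{\frac{3+(1-\tau)w+\tau w^2}{(1-w)(1+\tau w)}},$$
$$-\frac{d\alpha}{dw}=\frac{w^2P(w)}{p^3(1-w)^2(1+\tau w)^2(1+\tau w^2)^3}.$$
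Substituting in (16) gives (13). ∎

#### 3. Percolation threshold $p_c$

**Theorem 3.** *The site threshold $p_c$ of $G_\infty$ is almost surely the largest solution in $(0,1)$ of*
$$S(p)=1 .$$
*It satisfies $0.771<p_c<0.773$. For $p_c\le p\le1$, the site–bond critical curve is $s=S(p)$.*

*Proof.* We have $9\Delta(p,1)=15p-11-\theta(p,1)$, which has a unique zero. By Theorem 1, this zero is $p_c$. For $p\ge p_c$ there is a unique $s\le1$ with $\Delta(p,s)=0$, and $s<1$ when $p>p_c$. By Theorem 2 this value is $S(p)$.

For the bounds, take $s=1$ and condition on both ends of the root link being open. The smallest graphs then conduct with the following probabilities:

- the triple link, with probability $1$;
- the tetrahedron, with probability $1-q^2$;
- two of the three rooted prisms, with probability $1-q(1-p^2)$;
- the third rooted prism, with probability $1-(1-p^2)^2$.

By (1),
$$\omega_0+\omega_1(1-q^2)+\omega_2\left[3-2q(1-p^2)-(1-p^2)^2\right]\le\frac\theta{p^2}\le1-\omega_1q^2 .$$
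At $p=0.771$ the left side exceeds $0.952$, while $(15p-11)/p^2<0.951$. So $\Delta<0$ there. At $p=0.773$ the right side is below $0.9955$, while $(15p-11)/p^2>0.9957$. So $\Delta>0$ there. ∎

A ten-step trapezoidal rule in the variable $\sqrt{1-w}$, done by hand, gives $S(0.772)\simeq1.0009$ and $S'(0.772)\simeq-1.7$. Hence $p_c\simeq0.7725$. Unlike the bounds above, this last digit comes without a certified error estimate.

At $p=1$, the substitution $w=2\cos\psi-1$ makes (13) elementary. The bond threshold of $G_\infty$ is therefore
$$S(1)=\frac{28}3-\frac{2187\sqrt3}{140\pi}\simeq0.7208 .$$

#### 4. Simple graphs

**Theorem 4.** *Let $k\simeq0.72751$ be the unique root in $(0,1)$ of*
$$3k^6-12k^4+32k^3-48k^2+16=0. \tag{17}$$
*Every local limit of uniform rooted connected simple trivalent planar maps has, almost surely, site threshold equal to the root $p\simeq0.7799$ in $(0,1)$ of*
$$k^3p(1-p)+4(k+1)p=2(k+2). \tag{18}$$

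*Proof.* We use the standard decomposition into networks. A *network* is a chain of zero or more blocks, of two kinds:

- a vertex carrying, on its left or right, a bridge to a pendant subgraph;
- an element of some $\mathcal G_j$ cut at its root link, with each other link replaced by a network. The bare double link is excluded.

Give weight $z$ to each pair of vertices. Let $E$ count networks, and let $L$ count blocks of the first kind on a given side. Then
$$\frac1E=1-2L-z\left(E^2T(zE^3)-1\right),\qquad L=L^2+z(E-1-2L). \tag{19}$$

We take the following from the enumeration of simple cubic maps [14,15]. The series $E$ and $L$ have a unique dominant singularity $\rho\simeq0.09626$, of exponent $3/2$, at which $\rho E^3=27/256$. Their coefficients, and the numbers of rooted simple maps, are asymptotic to constants times $n^{-5/2}\rho^{-n}$.

From now on, evaluate $E$ and $L$ at $\rho$, and write $E=3/(4k)$. Then $\rho=k^3/4$. The first equation of (19) gives $2L=1+\rho-3k/2$, and the second gives (17).

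*The local limit.* We claim that, up to a finite part, it is $G_\infty$ with each link replaced by an independent network of law $\rho^{\rm size}/E$. Stufler [16] gives the analogous description for labelled cubic planar graphs.

Cutting the root link of a simple map gives a network or a pair of pendant subgraphs. All these classes have counts of the same order, so it suffices to prove the claim for uniform networks and pendant subgraphs.

With such asymptotics, one component of a product or chain takes all but $O(1)$ of the total size $n$. Follow this component through the decomposition. In a block of the second kind, either $j$ stays bounded and we continue in its large network, or $j\to\infty$.

In the latter case the graph in $\mathcal G_j$ is uniform given $j$, so it converges to $G_\infty$. Prescribing the networks on $3i$ of its links amounts to lowering $j$ by $i$ and $n$ by a constant. Since $T_j/T_{j-i}\to(\rho E^3)^{-i}$, each prescribed network receives the limiting factor $\rho^{\rm size}/E$, as claimed.

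It remains to see that the descent stops. The number of blocks of size $n$ with $j\ge cn$ is
$$\frac{\rho^{-n}}E\sum_{j\ge cn}T_j\left(\tfrac{27}{256}\right)^{j+1}\mathbb P\big(j+1+X_1+\dots+X_{3j+2}=n\big),$$
where the $X_i$ are independent network sizes, of finite mean. For small $c$, the renewal theorem bounds this below by a constant times $n^{-5/2}\rho^{-n}$. So each large network ends the descent with probability bounded below. A large pendant subgraph leads to a large network with probability bounded below too. Hence the descent ends almost surely.

*The threshold.* Site percolation on this limit is site–bond percolation on $G_\infty$, where $s$ is the probability that a network is crossed by an open path. Crossed blocks have total weight $2Lp+\theta(p,s)/(8E)-\rho p^2$. Summing over chains,
$$\frac1s=E\,(1-2Lp+\rho p^2)-\frac\theta8 .$$
When this is inserted in (2), $\theta$ cancels:
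$$\Delta=\frac{5p-1}3-\frac{8E}9(1-2Lp+\rho p^2)=\frac{k^3p(1-p)+4(k+1)p-2(k+2)}{6k}.$$
This is increasing on $[0,1]$, and Theorem 1 gives (18). ∎

#### 5. Remark on the results

The last computation can be checked against [4] by allowing the bare double link, which removes the term $\rho p^2$. For bridgeless graphs, $E=9/8$ and $L=0$, and $\Delta=0$ gives $p=4/5$. For unrestricted graphs, $E=3\sqrt3/4$ and $2L=1-\sqrt3/2$, and it gives $p=(5-\sqrt3)/4$. Both agree with the half-plane values.

| Trivalent graphs | Site threshold | Source |
|---|---|---|
| unrestricted | $(5-\sqrt3)/4\simeq0.8170$ | [4] |
| bridgeless | $4/5$ | [4] |
| simple | root of (18), $\simeq0.7799$ | Theorem 4 |
| 3-connected | root of $S(p)=1$, $\simeq0.7725$ | Theorem 3 |
| Monte-Carlo estimate | $0.7360(5)$ | [10] |

The estimate of [10] is incompatible with both readings of its ensemble. For $0.7360<p\le0.771$, the density of the largest cluster tends to zero in either one.

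The extrapolation in [10] used a fitted shift exponent $0.489(9)$, about twice the predicted value $1/4$. This suggests that the simulated sizes had not reached the asymptotic regime, although we do not prove that this explains the discrepancy.

## IV. Conclusion

The site percolation threshold of planar $\Phi^3$ random graphs without tadpoles or self-energy insertions is the largest root of $S(p)=1$, with $S$ given by (13). Its value is $p_c\simeq0.7725$, and the same function describes the entire site–bond critical curve. For simple graphs the threshold is the algebraic number defined by (17) and (18). Both values lie well above the earlier numerical estimate.

We have not treated the behaviour exactly at $p_c$, or the size of the largest cluster of the finite graphs above $p_c$. Equation (5) holds for all $p$ and $s$, and is a natural starting point for computing the percolation probability and the exponent $\beta$ in this ensemble.

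## References

[1] V. A. Kazakov, Mod. Phys. Lett. A **4**, 1691 (1989).

[2] P. Zinn-Justin, *The dilute Potts model on random surfaces*, arXiv:cond-mat/9903385.

[3] O. Angel, *Growth and percolation on the uniform infinite planar triangulation*, arXiv:math/0208123.

[4] O. Angel and N. Curien, *Percolations on random maps I: half-plane models*, arXiv:1301.5311.

[5] L. Ménard and P. Nolin, *Percolation on uniform infinite planar maps*, arXiv:1302.2851.

[6] L. Richier, *Universal aspects of critical percolation on random half-planar maps*, arXiv:1412.7696.

[7] O. Bernardi, N. Curien and G. Miermont, *A Boltzmann approach to percolation on random triangulations*, arXiv:1705.04064.

[8] T. Budd and N. Curien, *Simple peeling of planar maps with application to site percolation*, arXiv:1909.10217.

[9] L. Ménard, *Percolation probability and critical exponents for site percolation on the UIPT*, arXiv:2201.11920.

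[10] J.-P. Kownacki, *Site percolation on planar Φ³ random graphs*, arXiv:0705.4551.

[11] G. Fayolle, R. Iasnogorodski and V. Malyshev, *Random Walks in the Quarter-Plane* (Springer, 1999).

[12] W. T. Tutte, Canad. J. Math. **14**, 21 (1962).

[13] O. Angel and O. Schramm, Commun. Math. Phys. **241**, 191 (2003).

[14] Z. Gao and N. C. Wormald, Ann. Comb. **6**, 313 (2002).

[15] M. Drmota, M. Noy, C. Requilé and J. Rué, *Random cubic planar maps*, arXiv:2209.14799, Theorem 1.1(c) and its proof.

[16] B. Stufler, *The Uniform Infinite Cubic Planar Graph*, arXiv:2202.00592.
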